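\documentclass[10pt]{amsart}
\usepackage{enumerate,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathscr W}
\newcommand{\E}{\mathscr E}
\newcommand{\M}{\mathscr M}
\newcommand{\ls}{\preccurlyeq}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Approximation up to the boundary in Jordan domains]{Approximation up to the Boundary of Monotone Sobolev Mappings between Jordan Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

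\begin{abstract}
Let $h\colon\overline\X\to\overline\Y$ be a monotone map of class $\W^{1,p}$ between arbitrary Jordan domains of the same finite connectivity. For $1<p\le2$ we prove that $h$ is a uniform and strong $\W^{1,p}$-limit of homeomorphisms of the closed domains. For $p>2$ this is false in general, but true whenever $\partial\Y$ has some parametrization satisfying the internal $p$-Douglas condition. This settles the planar questions of Iwaniec, Kovalev and Onninen. In dimensions $n\ge3$ we give a counterexample for $p\ge n$. We also remove, for all $1<p<\infty$, the Lipschitz hypothesis from the Sobolev version of Youngs' theorem due to Iwaniec and Onninen.
\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ and $\Y$ be bounded planar domains whose boundaries consist of the same finite number of disjoint Jordan curves, and let $1<p<\infty$. A map is \emph{monotone} if it is continuous, onto, and has connected fibers. We write $\M^p(\X,\Y)$ for the class of monotone Sobolev maps $h\colon\overline\X\to\overline\Y$ with
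\[
\E_\X[h]=\iint_\X|Dh|^p<\infty ,
\]
where matrices carry the Hilbert--Schmidt norm. The class contains every $\W^{1,p}$-homeomorphism of $\X$ onto $\Y$ that extends continuously to $\overline\X$. For $p\ge2$ the extension always exists \cite{IO1}.

Let $d_\Y(a,b)\in[0,\infty]$ be the infimum of the lengths of paths from $a$ to $b$ in $\overline\Y$. Call $\Y$ a \emph{$p$-Douglas domain} if each component of $\partial\Y$ is the image of the unit circle $\T$ under some monotone map $\gamma$ with
\begin{equation}\label{douglas}
\iint_{\T\times\T}\frac{d_\Y(\gamma(\xi),\gamma(\zeta))^p}{|\xi-\zeta|^p}\,|d\xi|\,|d\zeta|<\infty .
\end{equation}
This is the internal $p$-Douglas condition of Koski, Onninen and Xu \cite{KOX}.

\begin{theorem}\label{Main}
Let $1<p<\infty$ and $h\in\M^p(\X,\Y)$. If $p>2$, assume that $\Y$ is a $p$-Douglas domain. Then there are homeomorphisms $h_k$ of $\overline\X$ onto $\overline\Y$ with the following properties.
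\begin{enumerate}[(a)]
\item $h_k\to h$ uniformly and strongly in $\W^{1,p}(\X)$.
\item If $h$ maps $\X$ homeomorphically onto $\Y$, then on each compact subset of $\X$ we have $h_k=h$ for large $k$.
\item $h_k=h$ on any prescribed compact set $\mathfrak X\subset\partial\X$ on which $h$ is injective.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{Cor}
The conclusions of Theorem \ref{Main} hold for all $h\in\M^p(\X,\Y)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $1<p\le2$;
\item $\X$ is a Lipschitz domain;
\item $\partial\Y$ is rectifiable or, more generally, its components have parametrizations that are $\alpha$-H\"older with respect to $d_\Y$ for some $\alpha>1-1/p$.
\end{enumerate}
\end{corollary}

Iwaniec, Kovalev and Onninen \cite{IKO} obtained such an approximation for $p=2$ and inner chordarc targets, whose boundaries are rectifiable. Their Questions 1.4 and 1.5 ask about arbitrary Jordan targets, other exponents $p\in(1,\infty)$, and higher dimensions. Cases (i) and (iii) answer the first two affirmatively. The next theorem shows that the bounds $p\le2$ and $\alpha>1-1/p$ are sharp, and that the result of \cite{IKO} does not extend to the conformal energy in space.

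\begin{theorem}\label{Examples}
\begin{enumerate}[(a)]
\item For each $p>2$ there are simply connected Jordan domains $\X,\Y$ that admit a $\W^{1,p}$-homeomorphism $\X\to\Y$, although no homeomorphism of $\overline\X$ onto $\overline\Y$ lies in $\W^{1,p}(\X)$. Here $\partial\Y$ has a parametrization that is $(1-1/p)$-H\"older with respect to $d_\Y$.
\item For each $n\ge3$ there is a domain $\X\subset\R^n$, the interior of a closed topological ball, that admits a homeomorphism onto the unit ball $\mathbb B$ with bounded derivative and continuous up to the boundary, although no homeomorphism of $\overline\X$ onto $\overline{\mathbb B}$ lies in $\W^{1,n}(\X)$.
\end{enumerate}
\end{theorem}

Much of the earlier work concerns injectivity in the interior. The Ball--Evans problem of approximating Sobolev homeomorphisms by diffeomorphisms was solved in the plane in \cite{IKO1,HP}, and a solution in dimension three has been announced in \cite{OA}. De Philippis and Pratelli \cite{DP} described the closure of planar diffeomorphisms with bi-Lipschitz boundary data. For monotone maps, Iwaniec and Onninen \cite{IO2} proved the following statement when $\Y$ is Lipschitz. We prove it with no condition on either domain.

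\begin{theorem}\label{Fixed}
Let $1<p<\infty$. Every $h\in\M^p(\X,\Y)$ is a uniform and strong $\W^{1,p}$-limit of maps $h_k\in\M^p(\X,\Y)$ that agree with $h$ on $\partial\X$ and take $\X$ homeomorphically onto $\Y$.
\end{theorem}

The arguments of \cite{IKO,IO2} rest on harmonic or $p$-harmonic replacement, which requires convex pieces of the target. We use instead a Dirichlet principle for arbitrary Jordan targets. Let $\Omega$ be a bounded simply connected domain and $\chi\colon\D\to\Omega$ a conformal map of the unit disk onto it. A map $f$ on $\Omega$ has \emph{boundary values} $\varphi$ if $f\circ\chi$ extends continuously to $\overline\D$ and equals $\varphi$ on $\T$.

\begin{theorem}\label{Dirichlet}
Let $S$ be a simply connected Jordan domain and $1<p<\infty$. Suppose that $f\colon\Omega\to\overline S$ is continuous, lies in $\W^{1,p}(\Omega)$, and has monotone boundary values $\varphi\colon\T\to\partial S$. Then for each $\varepsilon>0$ there is a $\W^{1,p}$-homeomorphism $g$ of $\Omega$ onto $S$ with boundary values $\varphi$ and $\E_\Omega[g]\le\E_\Omega[f]+\varepsilon$.
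\end{theorem}

For $\Omega=\D$ and injective $\varphi$, the existence of some homeomorphic extension of finite energy follows from \cite{KOX}; see \cite{KLZZ} for $p=1$. What we need in addition is the exact energy bound and an arbitrary source. Our proof borrows the use of hyperbolic geodesics from Koskela, Koski and Onninen \cite{KKO}, interpolation by shortest paths from \cite{HP}, and the removal of hats from Petrunin and Stadler \cite{PS}. Irregular source domains are handled with Makarov's martingale \cite{Ma}. Two problems are left open.

\begin{question}
Do Theorems \ref{Main} and \ref{Fixed} hold for $p=1$?
\end{question}

\begin{question}
Is approximation up to the boundary possible in dimensions $n\ge3$ when both domains are balls?
\end{question}

\section{Preliminaries}

We write $A\ls B$ for an inequality that holds up to a multiplicative constant.

\subsection{Royden algebra}
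Continuous maps on $\overline\X$ of class $\W^{1,p}(\X)$ form a Banach space with the norm $\|f\|_{\mathscr R}=\sup|f|+\E_\X[f]^{1/p}$. Two standard facts will be used.

First, let $\Omega\subset\X$ be open, and let $f\in\W^{1,p}(\X)$ and $g\in\W^{1,p}(\Omega)$ be continuous, with $g-f\to0$ at each point of $\X\cap\partial\Omega$. Replacing $f$ by $g$ in $\Omega$ gives a map in $\W^{1,p}(\X)$ whose derivative is $Df$ almost everywhere outside $\Omega$.

Second, a nonconstant continuous $f\in\W^{1,p}(\Omega)$ has an \emph{upper gradient} $\varrho$ with $\iint\varrho^p\le2\E_\Omega[f]$. This is a Borel function such that the length of $f\circ\sigma$ is at most $\int_\sigma\varrho$ for every locally rectifiable path $\sigma$ in $\Omega$; see \cite{HKST}.

\subsection{Monotone mappings}
By Youngs' theorem \cite{Yo}, a map $h\colon\overline\X\to\overline\Y$ is monotone if and only if it is a uniform limit of homeomorphisms; see also \cite[Theorem 1.2]{IO2}. Its restriction $\partial\X\to\partial\Y$ is then monotone. Preimages of connected sets are connected. Consequently,
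\begin{equation}\label{conn}
\X\cap h^{-1}(V)\ \text{ is connected if $V$ is connected and relatively open in $\overline\Y$.}
\end{equation}
A point is \emph{simple} for a map if it is the only point of its fiber. A monotone map between circles has at most countably many nondegenerate fibers.

\begin{theorem}[{\cite[Theorem 1.3]{IO2}}]\label{IO}
Theorem \ref{Fixed} holds when $\Y$ is a Lipschitz domain.
\end{theorem}

\begin{theorem}[\cite{PS}]\label{PS}
Let $\Delta$ be a closed disk with a metric in which any two points are joined by a unique geodesic. Let $f\colon\overline\D\to\Delta$ be continuous and restrict to a monotone map $\T\to\partial\Delta$. Suppose that for each geodesic segment $\Gamma\subset\Delta$, every component of $\overline\D\setminus f^{-1}(\Gamma)$ meets $\T$. Then $f$ is monotone.
\end{theorem}

\subsection{Inner distance}
Let $S$ be a simply connected Jordan domain and $d=d_S$. By the Arzel\`a--Ascoli theorem, $d$ is lower semicontinuous and finite distances are attained by arcs.

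\begin{lemma}\label{inner}
For $a,b\in S$, the distance $d(a,b)$ is the infimum of the lengths of paths in $S$. For distinct $a,b\in\overline S$, the hyperbolic geodesic from $a$ to $b$ has Euclidean length at most $C\,d(a,b)$, where $C$ is absolute.
\end{lemma}

\begin{proof}
Let $\sigma\subset\overline S$ be a rectifiable arc from $a$ to $b$, and let $\psi$ map $\D$ conformally onto $\widehat{\mathbb C}\setminus\sigma$. Each inner point of $\sigma$ has two preimages on $\T$, its two sides. Call a side free if $\psi$ takes a neighborhood of it in $\D$ into $S$. This is an open condition. At least one side of each point is free, because the exterior of $S$ is locally connected at its boundary and misses $\sigma$. Both sides are free exactly at points of $S$.

A compact subarc avoiding $a$ and $b$ can therefore be cut, at finitely many points of $S$, into pieces that are free on one side. Replace each piece $\psi(I)$ by $\psi(rI)\subset S$. The lengths converge as $r\to1$, since $\psi$ has bounded variation on $\T$ and so, apart from the pole, $\psi'\in H^1$. Joining the pieces by short segments, we obtain paths in $S$ with endpoints tending to $a,b$ and lengths at most $\operatorname{length}\sigma+o(1)$. This proves the first claim. The second follows from the Gehring--Hayman theorem \cite[Theorem 4.20]{Po} for these paths and the lower semicontinuity of length.
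\end{proof}

\subsection{Polygonal targets}
A \emph{polygon} is a closed Jordan region $P$ bounded by finitely many segments. With its inner distance $d_P$ it is a CAT(0) space \cite{Bi}. Thus there is a unique constant speed geodesic $t\mapsto[a,b]_t$, $0\le t\le1$, from $a$ to $b$, and
\begin{equation}\label{convex}
d_P([a,b]_t,[a',b']_t)\le(1-t)\,d_P(a,a')+t\,d_P(b,b').
\end{equation}
Let $\pi$ be the nearest point projection onto a geodesic segment and $\delta(a)=d_P(a,\pi a)$. The projection inequality and the quadruple comparison \cite[Section 2]{St} read
\begin{gather*}
d_P(a,\pi b)^2\ge\delta(a)^2+d_P(\pi a,\pi b)^2,\\
d_P(a,\pi b)^2+d_P(b,\pi a)^2\le d_P(a,b)^2+d_P(\pi a,\pi b)^2+2\delta(a)\delta(b).
\end{gather*}
Together they give
\begin{equation}\label{pyth}
d_P(\pi a,\pi b)^2+(\delta(a)-\delta(b))^2\le d_P(a,b)^2 .
\end{equation}

\begin{lemma}\label{polygon}
Let $U\Subset\Omega$ be a simply connected Jordan domain. Suppose that a locally Lipschitz map $F\colon\Omega\to\mathbb C$ takes $\overline U$ into a polygon $P$ and $\partial U$ homeomorphically onto $\partial P$. Then for each $\varepsilon>0$ there is a $\W^{1,p}$-homeomorphism $g$ of $\overline U$ onto $P$ with $g=F$ on $\partial U$ and $\E_U[g]\le\E_U[F]+\varepsilon$.
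\end{lemma}

\begin{proof}
Consider the locally Lipschitz maps $f$ on $\Omega$ with $f=F$ outside $U$, $f(\overline U)\subset P$, and $|Df|\le|DF|$ almost everywhere. This class is compact under uniform convergence, so it contains a minimizer $f$ of $\E_U$.

Suppose that $\Gamma\subset P$ is a geodesic segment and that a component $H$ of $\overline U\setminus f^{-1}(\Gamma)$ misses $\partial U$. Since $f(\partial H)\subset\Gamma$, we may replace $f$ by $\pi\circ f$ in $H$. By \eqref{pyth},
\[
|D(\pi\circ f)|^2+|\nabla(\delta\circ f)|^2\le|Df|^2 ,
\]
so the new map is admissible. Minimality forces $\delta\circ f$ to be constant in $H$. This is impossible, as it is positive in $H$ and zero on $\partial H$. By Theorem \ref{PS} the map $f\colon\overline U\to P$ is monotone, and Theorem \ref{IO} finishes the proof.
\end{proof}

\subsection{Conformal coordinates}
Given $\chi\colon\D\to\Omega$, put $\kappa(z)=\chi(e^{iz})$ for $z=x+iy$, $y>0$. Boundary values become $2\pi$-periodic functions of $x$. Set
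\[
u=\log|\kappa'|,\qquad w=e^{(2-p)u},\qquad \|\rho\|^p=\int_0^1\!\!\int_0^{2\pi}\rho^p\,w\,dx\,dy .
\]
The energy of $f$ is the integral of $|D(f\circ\kappa)|^pw$ over one period. By Koebe's distortion theorem, $|\kappa''/\kappa'|\le C/y$ for $y\le1$, with $C$ absolute. Hence $u$ has uniformly bounded oscillation on subsets of this strip of bounded hyperbolic diameter. We use this without further comment.

\begin{lemma}\label{makarov}
Let $I$ be a closed interval with $0<|I|\le1$.
\begin{enumerate}[(i)]
\item For each $\eta>0$, the points $x\in I$ such that
\[
|u(x+iy)-u(x+i|I|)|\le C(\eta)+\eta\log(|I|/y),\qquad 0<y\le|I|,
\]
form a set of measure at least $|I|/2$.
\item There are a nonatomic probability measure $\mu$ on $I$ and a constant $C'$ such that, for $x\in\supp\mu$ and $0<y\le1$,
\[
u(x+iy)\ge-C',\qquad \mu([x-y,x+y])\le C'y\,\bigl(1+u^+(x+iy)\bigr).
\]
\end{enumerate}
\end{lemma}

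\begin{proof}
We follow the method of \cite{Ma}. Apply Cauchy's theorem to $\log\kappa'$ on $J\times[\epsilon,|J|]$, where $J\subset I$ is an interval. It shows that the mean of $u$ over $J+i\epsilon$ has a limit as $\epsilon\to0$, which differs from $u(x+i|J|)$, $x\in J$, by at most an absolute constant. On the dyadic subintervals of $I$ these limits form a martingale $M_n$ whose increments are bounded by an absolute constant $c$. By Azuma's inequality, the proportion of $x\in I$ with $|M_n-M_0|>C+\eta n$ for some $n$ is at most
\[
\sum_{n\ge1}2\exp\bigl(-(C+\eta n)^2/2c^2n\bigr).
\]
This is less than $1/2$ for large $C$, which proves (i).

For (ii), stop $M_n-M_0+1$ when it first becomes nonpositive. The resulting martingale $N_n$ has mean $1$ and $N_n\ge-c$. So the measure $N_n^+\,dx$ has mass at least $|I|$, and it gives a dyadic interval $J$ of generation $k\le n$ mass at most $(N_k|_J+c)|J|$. Let $\mu$ be a normalized weak limit point of these measures. In every generation, each point of its support lies in a closed interval on which $M_n>M_0-1$. Both inequalities follow. There are no atoms, because $u^+(x+iy)\ls1+\log(1/y)$.
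\end{proof}

\section{Proof of Theorem \ref{Dirichlet}}

In this section $d=d_S$, and implied constants depend only on $p$. Composing $\chi$ with a M\"obius map, we arrange that
\begin{equation}\label{normal}
0\ \text{ and }\ \pm2\pi/3\ \text{ are simple points of }\varphi .
\end{equation}
For $|x-x'|\le t\le1$, the \emph{gate} of height $t$ from $x$ to $x'$ is the broken line through $x$, $x+it$, $x'+it$, $x'$. A periodic Borel function $\rho\ge0$ \emph{dominates} $\varphi$ if its integral over every such gate is at least $d(\varphi(x),\varphi(x'))$. If $f$ is as in Theorem \ref{Dirichlet} and $\varrho$ is its upper gradient, then $\varphi$ is dominated by
\begin{equation}\label{rho}
\rho=(\varrho\circ\kappa)\,|\kappa'|,\qquad\text{and}\quad \|\rho\|^p\le2\E_\Omega[f].
\end{equation}

\begin{proposition}\label{trace}
Let $\varphi\colon\T\to\partial S$ be monotone, satisfy \eqref{normal}, and be dominated by $\rho$ with $\|\rho\|<\infty$. Then there is a locally Lipschitz homeomorphism $g$ of $\Omega$ onto $S$ with boundary values $\varphi$ and $\E_\Omega[g]\ls\|\rho\|^p$. If $\rho$ comes from a map $f$ as in \eqref{rho}, then also
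\begin{equation}\label{hardy}
\bigl\|\,d(f\circ\kappa,g\circ\kappa)/y\,\bigr\|<\infty .
\end{equation}
\end{proposition}

Steps I--III prove the proposition. Steps IV and V remove the multiplicative constant.

\medskip
\textbf{Step I.} (\textit{A grid in the source}).
Let $\ell_j=100^{-j}$. We choose finite sets $N_0\subset N_1\subset\cdots$ in $\R/2\pi\mathbb Z$. To obtain $N_j$, divide each gap of $N_{j-1}$ (the whole circle if $j=0$) into equal parts of length between $\ell_j/4$ and $\ell_j/3$. Then select one new point in the interval $J$ of length $\ell_j/10$ centered at each new division point. The gaps of $N_j$ have lengths between $\ell_j/10$ and $\ell_j/2$.

Fix $\eta>0$ with $2\eta<p-1$ and $3\eta<1$, and write $\ell=\ell_j$. By Lemma \ref{makarov}(i), for at least half of the points $x\in J$,
\[
w(x+it)\ls(\ell/t)^\eta(\ell/y)^\eta\,w(x+iy),\qquad 0<t,y\le\ell .
\]
For such $x$ and $t\le\ell$, H\"older's inequality on the vertical line over $x$ gives
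\begin{align*}
t^{2-p}w(x+it)\Bigl(\int_0^t\rho\,dy\Bigr)^p
&\ls t^{1-2\eta}w(x+it)\int_0^\ell\rho^py^{2\eta}\,dy\\
&\ls(t/\ell)^{1-3\eta}\;\ell\int_0^\ell\rho^pw\,(y/\ell)^\eta\,dy .
\end{align*}
Select $x$ among these points so that
\[
\ell\int_0^\ell\rho^pw\,(y/\ell)^\eta\,dy\ls\iint_{J\times(0,\ell)}\rho^pw\,(y/\ell)^\eta .
\]
Sum over $t=\ell_k$, $k\ge j$, then over the disjoint intervals $J$, and finally over $j$. Since $\sum_{\ell_j>y}(y/\ell_j)^\eta\ls1$, the numbers $T_j(x)=\int_0^{\ell_j}\rho(x+iy)\,dy$ satisfy
\[
\sum_j\sum_{x\in N_j}\ell_j^{2-p}\,w(x+i\ell_j)\,T_j(x)^p\ls\|\rho\|^p .
\]
Next choose $t_j\in[\ell_j/2,\ell_j]$ so that the integral of $\rho^pw$ over the line $y=t_j$ is at most its average over this range of heights. For a gap $I=[x,x']$ of $N_j$ put
\[
L(I)=T_j(x)+T_j(x')+\int_I\rho(s+it_j)\,ds,\qquad W(I)=\ell_j^{2-p}\,w(x+i\ell_j).
\]
Domination and H\"older's inequality yield
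\begin{equation}\label{discrete}
d(\varphi(x),\varphi(x'))\le L(I),\qquad \sum_IW(I)L(I)^p\ls\|\rho\|^p ,
\end{equation}
where the sum runs over the gaps of all generations.

\medskip
\textbf{Step II.} (\textit{A grid in the target}).
By \eqref{normal}, $\varphi$ takes at least three values on $N_0$. In particular $\|\rho\|>0$, and we can fix $\epsilon_j\downarrow0$ with $\sum_IW(I)\epsilon_j^p\le\|\rho\|^p$, where $j$ is the generation of $I$.

The Riemann map and the Klein model give a homeomorphism $\Psi\colon\overline\D\to\overline S$, smooth inside, that takes straight segments to hyperbolic geodesics. Reflecting $S$ if necessary, write $\varphi(x)=\Psi(e^{i\theta(x)})$ with $\theta$ continuous, nondecreasing, and $\theta(x+2\pi)=\theta(x)+2\pi$. Let $\Pi_j$ be the convex hull of the points $e^{i\theta(x)}$, $x\in N_j$. We normalize $\Psi$ so that $0$ is interior to $\Pi_0$.

By \eqref{discrete}, the points of $\varphi(N_j)$ are at finite distance from one another. By Lemma \ref{inner} they are at finite distance from $S$, and the hyperbolic rays ending at them have finite length. Hence there are radii $r_j$, strictly increasing to $1$, with
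\[
d\bigl(\Psi(r_je^{i\theta(x)}),\varphi(x)\bigr)<\epsilon_j,\qquad x\in N_j .
\]
The polygon $r_j\Pi_j$ lies in the interior of $r_{j+1}\Pi_{j+1}$. To separate coinciding vertices, put
\[
b_j(x)=r_j\exp\bigl(i[(1-\delta_j)\theta(x)+\delta_jx]\bigr),\qquad x\in N_j,
\]
and let $P_j$ be the convex hull of these points. Take $\delta_j>0$ tending to zero and so small that, for all $j$ and $x\in N_j$:
\begin{itemize}
\item $d(\Psi(b_j(x)),\varphi(x))<\epsilon_j$;
\item $P_j$ lies in the interior of $P_{j+1}$;
\item the modulus increases along the segment from $b_j(x)$ to $b_{j+1}(x)$.
\end{itemize}
Each $\delta_j$ is subject to finitely many conditions. For fixed $j$ the segments are disjoint, because their endpoints occur in the same order on the two circles. They cut the ring between $\partial P_j$ and $\partial P_{j+1}$ into polygons $Q(I)$, one for each gap $I$ of $N_j$. Together with $P_0$, these polygons tile $\D$.

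Let $L^*(I)=\epsilon_j+L(I)+\sum L(I')$, the sum being over the boundedly many gaps $I'\subset I$ of $N_{j+1}$. By Lemma \ref{inner} and \eqref{discrete},
\begin{equation}\label{star}
\operatorname{length}\Psi(\partial Q(I))\ls L^*(I),\qquad \sum_IW(I)L^*(I)^p\ls\|\rho\|^p .
\end{equation}

\medskip
\textbf{Step III.} (\textit{Filling the cells}).
We define $G=g\circ\kappa$ on the rectangles $R(I)=I\times[\ell_{j+1},\ell_j]$. Send $x+i\ell_j$ to $\Psi(b_j(x))$ for $x\in N_j$, and map each edge of the grid at constant speed onto the corresponding hyperbolic segment. This embeds $\partial R(I)$ with Lipschitz constant $\ls L^*(I)/\ell_j$.

By Kovalev's theorem \cite{Ko}, an $L$-Lipschitz embedding of $\T$ extends to a $CL$-Lipschitz homeomorphism of the plane, with $C$ absolute. The rectangles have bounded eccentricity. So $G$ extends to a homeomorphism of $R(I)$ onto $\Psi(Q(I))$ with $|DG|\ls L^*(I)/\ell_j$, and
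\[
\iint_{R(I)}|DG|^pw\ls W(I)L^*(I)^p .
\]
In the same way we let $g\circ\chi$ map the disk $|\zeta|\le1/e$ onto $\Psi(P_0)$, at a cost bounded by the terms of generation zero. Then $g$ is a locally Lipschitz homeomorphism onto $S$, and \eqref{star} gives the energy bound. As $j\to\infty$, the vertices of $Q(I)$, and hence all its points, become uniformly close to $e^{i\theta(x)}$, $x\in I$. Thus $g$ has boundary values $\varphi$.

Finally, suppose that $\rho$ is given by \eqref{rho}. For $I=[x,x']$ and a point $z\in R(I)$ at height $y$,
\[
d(f(\kappa(z)),\varphi(x))\le T_j(x)+\int_I\rho(s+iy)\,ds,\qquad d(G(z),\varphi(x))\ls L^*(I).
\]
So $R(I)$ contributes at most a constant times $W(I)L^*(I)^p+\iint_{R(I)}\rho^pw$ to the $p$th power of the norm in \eqref{hardy}. This proves Proposition \ref{trace}.

\medskip
\textbf{Step IV.} (\textit{Lipschitz approximation with values in $S$}).
Let $f$ be as in Theorem \ref{Dirichlet}, and let $g$ be given by the proposition and \eqref{rho}. By \eqref{hardy} and absolute continuity on lines, $f(z)$ is at finite distance from $S$ for almost every $z\in\Omega$. Let $K\subset\Omega$ be compact. We claim that for small $s>0$ there are Lipschitz maps $f_s$ from neighborhoods of $K$ into $S$ such that
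\begin{equation}\label{lip}
d(f_s,f)\to0\quad\text{and}\quad(|Df_s|-|Df|)^+\to0\quad\text{in }L^p(K)\text{ as }s\to0 .
\end{equation}

Take a square grid of mesh $s$, translated uniformly at random. For $z\in K$, let $v(z)$ be the lower left vertex of the square containing $z$. For $i=1,2$, let $A_i(z)$ be the larger of the means of $|\partial_if|$ over the two sides of this square in the $i$th direction. The position of the square relative to $z$ has a distribution independent of $z$. Hence the expectation of $\iint_K\bigl|A_i-|\partial_if|\bigr|^p$ is at most
\[
2\sup_{|\xi|\le2s}\iint_K|\partial_if(\cdot+\xi)-\partial_if|^p ,
\]
and the expectation of $\iint_Kd(f,f\circ v)^p$ is $\ls s^p\E_\Omega[f]$. We may thus choose the translations so that these three integrals tend to zero. We also require that, near $K$, the map $f$ be absolutely continuous on the edges and that its values at the vertices be at finite distance from $S$.

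Using Lemma \ref{inner}, assign to each vertex $v$ near $K$ a point $a_v\in S$ with $d(a_v,f(v))<s^2$. Then choose a polygon $P\subset S$ containing these points, with $d_P\le d+s^2$ between them. On a square whose vertices were assigned $a_{00},a_{10},a_{01},a_{11}$, define
\[
f_s\bigl(v+s(\sigma+i\tau)\bigr)=\bigl[\,[a_{00},a_{10}]_\sigma,\,[a_{01},a_{11}]_\sigma\bigr]_\tau,\qquad0\le\sigma,\tau\le1 .
\]
These definitions agree on common edges. By \eqref{convex}, $|\partial_if_s|\le A_i+3s$. Consequently $d(f_s,f\circ v)\le s(A_1+A_2)+7s^2$, and \eqref{lip} follows.

\medskip
\textbf{Step V.} (\textit{Gluing}).
Let $K_j=\chi(\{|\zeta|\le e^{-\ell_j}\})$. Let $\vartheta_j$ be $0$ on $K_j$, $1$ outside $K_{j+1}$, and linear in the coordinate $y$ in between. By \eqref{hardy},
\begin{equation}\label{tail}
\iint_\Omega d(f,g)^p\,|\nabla\vartheta_j|^p\to0\qquad(j\to\infty).
\end{equation}
Apply Step IV with $K=K_{j+1}$. By Lemma \ref{inner} and compactness, there is a polygon $P\subset S$ whose interior contains $f_s(K)\cup g(K)$, with $d_P\le d+s$ on that set. Using the geodesics of this polygon, put $F=[f_s,g]_{\vartheta_j}$ on $K$ and $F=g$ elsewhere. Then $F$ is locally Lipschitz and $F=f_s$ on $K_j$. On $K_{j+1}\setminus K_j$, by \eqref{convex},
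\[
|DF|\le|Df_s|+|Dg|+\bigl(d(f_s,g)+s\bigr)|\nabla\vartheta_j| .
\]
By \eqref{lip} and \eqref{tail}, we get $\E_\Omega[F]<\E_\Omega[f]+\varepsilon/2$ by taking first $j$ large and then $s$ small.

The Jordan domain $U=g^{-1}(\operatorname{int}P)$ contains $K$, and $F(\overline U)\subset P$. Lemma \ref{polygon} replaces $F$ in $U$ by a homeomorphism, at an additional cost of $\varepsilon/2$. Outside $U$ the map is the homeomorphism $g$. This proves Theorem \ref{Dirichlet}. \qed

\section{Proof of Theorem \ref{Fixed}}

As in \cite{IO2}, we make replacements in the preimages of small cells. Take a topological triangulation of $\overline\Y$ and pass to its barycentric subdivision, so fine that the open stars of the vertices have diameter less than $\varepsilon$. These stars cover $\overline\Y$ and form three families of pairwise disjoint sets. For each star $V$, the set $S=V\cap\Y$ is a simply connected Jordan domain, and $V\setminus S$ is empty or an open arc of $\partial\Y$.

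\medskip
\textbf{Step I.} (\textit{Boundary values in the preimage of a star}).
The set $\Omega=\X\cap h^{-1}(V)$ is a domain, by \eqref{conn}. Let $H$ be a homeomorphism of $\overline\X$ onto $\overline\Y$. If $H$ is close enough to $h$, a given Jordan curve in $\Omega$ lies in $H^{-1}(V')\subset h^{-1}(V)$ for a suitable closed topological disk $V'\subset V$. So $\Omega$ is simply connected. Since $h^{-1}(S)\subset\Omega$, we have $h(\partial\Omega)\subset\partial S$.

For $a\in\partial S$, let $N$ denote a small closed neighborhood of $a$ in $\overline S$ cut off by a crosscut. By \eqref{conn}, the preimages in $\Omega$ of $V\setminus N$ and of $V\cap\operatorname{int}N$ are disjoint domains; the interior is taken in $\overline S$.

Fix $\zeta\in\T$. Wolff's lemma \cite[Section 2.2]{Po} gives circular crosscuts $C_n$ of $\D$ shrinking to $\zeta$ with $\operatorname{length}\chi(C_n)\to0$. Along a subsequence, $h(\chi(C_n))$ tends to a point $a\in\partial S$. For large $n$ the connected preimage of $V\setminus N$ misses $\chi(C_n)$, and it contains a fixed point, so it lies on the far side. Thus $h\circ\chi$ maps the near side into $N$. Hence $h\circ\chi$ has a limit at every $\zeta$, and $h$ has boundary values $\varphi\colon\T\to\partial S$.

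Suppose that $\zeta_1,\zeta_3\in\varphi^{-1}(a)$ were separated by $\zeta_2,\zeta_4\notin\varphi^{-1}(a)$. For small $N$, the two domains above would yield disjoint crosscuts of $\D$ from $\zeta_1$ to $\zeta_3$ and from $\zeta_2$ to $\zeta_4$. This is impossible, so $\varphi$ has connected fibers. Every point of $\partial S\setminus V$ is a limit of values of $h|_\Omega$ without being such a value, so $\varphi$ attains it. A nonconstant map between circles with connected fibers is onto. Thus $\varphi$ is monotone.

\medskip
\textbf{Step II.} (\textit{Replacement}).
Replace $h$ in $\Omega$ by a homeomorphism onto $S$ from Theorem \ref{Dirichlet}. The difference tends to zero at $\partial\Omega$, so the new map is continuous, lies in $\W^{1,p}(\X)$, and equals $h$ on $\partial\X$. Fibers over points outside $V$ are unchanged. Fibers over $S$ are singletons. The fiber over $a\in V\cap\partial\Y$ becomes the connected set $h^{-1}(a)\cap\partial\X$. The new map is therefore monotone.

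Do this for all stars, one family after another, increasing the energy by less than $\varepsilon$ in total. In the end the fibers over $\Y$ are singletons and the fibers over $\partial\Y$ lie in $\partial\X$. So the final map $h_\varepsilon$ takes $\X$ homeomorphically onto $\Y$. Moreover,
\[
|h_\varepsilon-h|\le3\varepsilon,\qquad\E_\X[h_\varepsilon]\le\E_\X[h]+\varepsilon .
\]
Hence $Dh_\varepsilon\to Dh$ weakly in $L^p$, and strongly by uniform convexity. \qed

\section{Proof of Theorem \ref{Main}}

It remains to undo the collapse of boundary arcs. By Baire's theorem it will be enough to treat one arc at a time.

\begin{proposition}\label{open}
Under the hypotheses of Theorem \ref{Main}, suppose that $h$ maps $\X$ homeomorphically onto $\Y$, is injective on a compact set $\mathfrak X\subset\partial\X$, and is constant on a closed arc $J\subset\partial\X\setminus\mathfrak X$. Then $h$ is a limit, in the norm $\|\cdot\|_{\mathscr R}$, of maps in $\M^p(\X,\Y)$ that equal $h$ on $\mathfrak X$ and are not constant on $J$.
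\end{proposition}

Steps I--IV prove this proposition, and Step V derives the theorem.

\medskip
\textbf{Step I.} (\textit{Localization}).
Let $h(J)=\{a\}$. The fiber $h^{-1}(a)$ is a boundary arc containing at most one point of $\mathfrak X$. So one of its endpoints, $b$, is joined to $J$ within the fiber by a closed arc missing $\mathfrak X$. There are simple points of $h|_{\partial\X}$ arbitrarily close to both ends of the fiber. Joining two of them by a crosscut near the fiber, we cut off a simply connected Jordan domain $\Omega$ with
\[
\E_\Omega[h]<\varepsilon^p,\qquad\diam h(\Omega)<\varepsilon .
\]
Then $S=h(\Omega)$ is a Jordan domain, and $h|_\Omega$ has monotone boundary values $\varphi$. Choose $\chi$ so that the three points in \eqref{normal} lie on the crosscut. Put $d=d_S$, and take $\rho$ from \eqref{rho} with $f=h$.

We identify points of $\partial\Omega$ with their coordinate $x$ and orient $\partial S$ by $\varphi$. After a reflection, we can choose
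\[
x_0<c<c'<b<x_1,\qquad[x_0,c']\subset J,\qquad[x_0,x_1]\subset\partial\X\setminus\mathfrak X,
\]
with $c'-c\le1$. Note that $x_1-x_0<2\pi/3$, that $\varphi=a$ on $[x_0,b]$, and that $a_1=\varphi(x_1)\ne a$. If $p<2$, we use Lemma \ref{makarov}(i) to choose $c,c'$ so that
\begin{equation}\label{ends}
w(c+iy)+w(c'+iy)=O(y^{-\eta})\qquad\text{for some }\eta<2-p .
\end{equation}

\medskip
\textbf{Step II.} (\textit{An arc to be moved}).
The sets $N_j$ of Section 3 eventually meet $J$. Hence $a$ is at finite distance from $S$, and a hyperbolic ray ending at $a$ has finite length. Wolff's lemma gives arbitrarily short crosscuts of $S$ surrounding $a$, and they cross this ray. So there are points $a_2$ in the open arc $(a,a_1)$ with $d(a,a_2)$ arbitrarily small.

Let $a^*$ minimize $d(a,\cdot)$ on the arc $[a_2,a_1]$, and put $\lambda=d(a,a^*)$. We obtain a sequence of choices with $\lambda\to0$. Pick $x^*\in(b,x_1]$ with $\varphi(x^*)=a^*$. Then $a^*\to a$ and $x^*\to b$.

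Let $s\in[a,a^*]$ and $t\in\partial S\setminus(a,a^*)$, with $d(s,t)<\infty$. A shortest path from $s$ to $t$ meets a shortest path from $a$ to $a^*$ at some point $q$. Therefore
\begin{equation}\label{far}
\max\{d(a,t),d(a^*,t)\}\le d(s,t)+\lambda .
\end{equation}
If $t\in[a^*,a_1]$, the choice of $a^*$ gives
\[
d(q,a^*)=\lambda-d(a,q)\le d(a,t)-d(a,q)\le d(q,t),
\]
and so
\begin{equation}\label{near}
d(s,a^*)\le d(s,t),\qquad d(a^*,t)\le2\,d(s,t).
\end{equation}

\medskip
\textbf{Step III.} (\textit{Parametrizing the arc over $J$}).
We claim that there is a continuous nondecreasing map $B\colon\R\to[a,a^*]$, equal to $a$ for $x\le c$ and to $a^*$ for $x\ge c'$, with the following property. On gates with endpoints in $[x_0-1,x_1+1]$, it is dominated by a function $\rho_\lambda$ such that
\begin{equation}\label{small}
\|\rho_\lambda\|\to0\qquad\text{as }\lambda\to0 .
\end{equation}
It suffices to define $\rho_\lambda$ over this interval, which is shorter than a period. In this step implied constants are independent of $\lambda$.

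\smallskip
\textit{\textbf{Case 1:} $p<2$.}
The hyperbolic geodesic from $a$ to $a^*$ has length at most $C\lambda$. Together with $[a,a^*]$ it bounds a Jordan domain whose area tends to zero. Let $\Phi$ map $\Omega$ conformally or anticonformally onto this domain, with $c\mapsto a$, $c'\mapsto a^*$, and $[c,c']$ going onto $[a,a^*]$. The Dirichlet energy of $\Phi$ tends to zero, hence so does $\E_\Omega[\Phi]$.

Let $B=\Phi$ on $[c,c']$. The rest of $\partial\Omega$ goes into the geodesic. Thus $d(B(x),B(x'))$ exceeds $d(\Phi(x),\Phi(x'))$ by at most $C\lambda$, and only if $c$ or $c'$ lies between $x$ and $x'$. We may therefore take
\[
\rho_\lambda=|D(\Phi\circ\kappa)|+\frac{2C\lambda}{y}\,\mathbf 1_{\{\dist(x,\{c,c'\})\le2y\}} .
\]
Indeed, for a gate over $c$ or $c'$, the last term has integral at least $C\lambda$ on the upper half of either leg. By \eqref{ends}, the $p$th power of its norm is $\ls\lambda^p\int_0^1y^{1-p-\eta}\,dy\ls\lambda^p$.

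\smallskip
\textit{\textbf{Case 2:} $p=2$.}
Let $A(z)=b+k(z-c)$, where $k=(x^*-b)/(c'-c)\to0$. For small $\lambda$, the map $A$ takes $[x_0-1,x_1+1]$ into $[x_0,x_1]$. On the former interval put $B=\min\{\varphi\circ A,a^*\}$, using the order of the arc $[a,a_1]$. By \eqref{near},
\[
d(B(x),B(x'))\le d\bigl(\varphi(A(x)),\varphi(A(x'))\bigr).
\]
So $\rho_\lambda=k\,\rho\circ A$ dominates $B$. Since $w=1$, the square of its norm is the integral of $\rho^2$ over a rectangle shrinking to $b$.

\smallskip
\textit{\textbf{Case 3:} $p>2$.}
Take the map $\gamma$ of \eqref{douglas} for the component containing $a$. Write it in a real parameter, suitably oriented, with $0$ the last point of the fiber over $a$. Then $\gamma$ maps an interval $[0,r]$ monotonically onto $[a,a^*]$, and $r\to0$. The measure
\[
d\nu=|s-t|^{-p}\,d_\Y(\gamma(s),\gamma(t))^p\,ds\,dt
\]
is finite near $(0,0)$. Fix $0<\eta<p-2$. The Garsia--Rodemich--Rumsey inequality \cite{GRR} gives, for each short interval $\Lambda$,
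\begin{equation}\label{morrey}
\bigl(\diam\gamma(\Lambda)\bigr)^p\ls|\Lambda|^{p-2-\eta}\iint_{\Lambda\times\Lambda}|s-t|^\eta\,d\nu .
\end{equation}
Here diameters refer to $d_\Y$; lower semicontinuity extends the estimate from almost all pairs of points to all pairs. Since $\overline S$ is a neighborhood of $a$ in $\overline\Y$, it follows that $d=d_\Y$ on $[a,a^*]$ for small $\lambda$.

Let $\mu$ be the measure on $[c,c']$ from Lemma \ref{makarov}(ii). Put
\[
m(x)=r\,\mu((-\infty,x]),\qquad B=\gamma\circ m,\qquad\rho_\lambda(x+iy)=\frac2y\diam B([x-2y,x+2y]).
\]
Integration over the upper half of a leg shows that $\rho_\lambda$ dominates $B$.

Let $I$ run over the dyadic intervals of length at most $1$ for which the concentric interval $5I$ meets $\supp\mu$. Write $u_I$ for the value of $u$ at height $|I|$ over the midpoint of $I$, and set
\[
v_I=|I|(1+u_I^+),\qquad\Lambda_I=m(5I).
\]
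The two properties of $\mu$ give $|\Lambda_I|\ls v_I\ls|I|e^{u_I}$. Splitting the strip into the boxes $I\times(|I|/2,|I|]$ and using \eqref{morrey}, we get
\[
\|\rho_\lambda\|^p\ls\sum_I\bigl(|I|e^{u_I}\bigr)^{2-p}\bigl(\diam\gamma(\Lambda_I)\bigr)^p
\ls\iint_{[0,r]^2}\ \sum_{I:\ s,t\in\Lambda_I}\Bigl(\frac{|s-t|}{v_I}\Bigr)^\eta d\nu .
\]
Fix $s<t$ and a point $x$ with $s<m(x)<t$. Each $I$ in the inner sum has $x\in5I$ and $|s-t|\ls v_I$. So there are boundedly many of each length, and a shortest one, $I_0$. If $|I|=2^n|I_0|$, then $|u_I-u_{I_0}|\ls1+n$, whence
\[
|s-t|\ls v_{I_0}\ls(1+n)\,2^{-n}v_I .
\]
The inner sum is thus bounded, and $\|\rho_\lambda\|^p\ls\nu([0,r]^2)\to0$.

\medskip
\textbf{Step IV.} (\textit{The new boundary map}).
Let $\varphi^*=B$ on $[c,x^*]$ and $\varphi^*=\varphi$ on the rest of the circle. This map is monotone, satisfies \eqref{normal}, and is not constant on $J$. Fix $\delta\in(0,1)$ smaller than both $c-x_0$ and $x_1-b$. We show that, for small $\lambda$, the function
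\[
\rho^*=2\rho+\rho_\lambda+(\lambda/\delta)\,\mathbf 1_{\{y\ge\delta\}}
\]
dominates $\varphi^*$.

Only gates with an endpoint $x\in(c,x^*)$ need checking. Then $\varphi(x)\in[a,a^*]$, and for the other endpoint $x'$ we have
\[
d(\varphi^*(x),\varphi^*(x'))\le d(B(x),B(x'))+d(B(x'),\varphi^*(x')).
\]
The first term is controlled by $\rho_\lambda$. The second vanishes for $x'\in[x_0,x^*]$. For $x'\in[x^*,x_1]$ it is at most $2d(\varphi(x),\varphi(x'))$, by \eqref{near}. For all other $x'$ it is at most $d(\varphi(x),\varphi(x'))+\lambda$, by \eqref{far}. In this last case the top of the gate has length and height at least $\delta$, which accounts for $\lambda$.

By \eqref{rho} and \eqref{small}, $\|\rho^*\|\le5\varepsilon$ for small $\lambda$. Proposition \ref{trace} gives a homeomorphism of $\Omega$ onto $S$ with boundary values $\varphi^*$ and energy at most $C(p)\varepsilon^p$. It agrees with $h$ on the crosscut and on $\mathfrak X\cap\partial\Omega$. Substituting it for $h$ in $\overline\Omega$, we obtain a map in $\M^p(\X,\Y)$ at distance at most $C'(p)\varepsilon$ from $h$. This proves Proposition \ref{open}.

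\medskip
\textbf{Step V.} (\textit{Baire's theorem}).
Let $h$ and $\mathfrak X$ be as in Theorem \ref{Main}. The maps in $\M^p(\X,\Y)$ that equal $h$ on $\mathfrak X$ form a complete metric space under $\|\cdot\|_{\mathscr R}$. Consider the following open subsets of it:
\begin{itemize}
\item for each $n$, the maps $f$ such that $f(z)\ne f(z')$ whenever $z,z'\in\overline\X$, $\dist(z,\partial\X)\ge1/n$ and $|z-z'|\ge1/n$;
\item for each closed arc $J\subset\partial\X\setminus\mathfrak X$ with endpoints in a fixed countable dense set, the maps that are not constant on $J$.
\end{itemize}
They are dense, by Theorem \ref{Fixed} and Proposition \ref{open}. Hence their intersection is dense. For a map in the intersection, a nondegenerate fiber would be a boundary arc containing at most one point of $\mathfrak X$. It would then contain one of the arcs $J$, which is excluded. So such maps are homeomorphisms. This proves (a) and (c).

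For (b), let $\mathbb G\subset\X$ be compact. Choose a smooth domain $\Y_0\Subset\Y$ containing $h(\mathbb G)$ such that $\Y\setminus\overline{\Y_0}$ consists of one annulus along each component of $\partial\Y$. The inner distance of each annulus is $\ls d_\Y$, since paths can be rerouted along $\partial\Y_0$. So the annuli are $p$-Douglas domains if $\Y$ is. Apply (a) and (c) in their preimages, adding $h^{-1}(\partial\Y_0)$ to $\mathfrak X$, and keep $h$ on $h^{-1}(\Y_0)$. A diagonal sequence over an exhaustion of $\X$ has all three properties. \qed

\begin{proof}[Proof of Corollary \ref{Cor}]
Case (i) is part of Theorem \ref{Main}. In case (iii) the integrand in \eqref{douglas} is $\ls|\xi-\zeta|^{(\alpha-1)p}$, which is integrable. In case (ii), identify a collar of a component of $\partial\X$ with $(\R/2\pi\mathbb Z)\times[0,\pi]$ by a bi-Lipschitz map. If $\varrho\in L^p$ is an upper gradient of $h$ there, then for $0<t<\pi$,
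\[
d_\Y(h(x),h(x+t))\le\int_0^t\bigl[\varrho(x+is)+\varrho(x+s+it)+\varrho(x+t+is)\bigr]\,ds .
\]
The inequalities of Hardy and H\"older show that the boundary values of $h$ itself satisfy \eqref{douglas}.
\end{proof}

\section{Proof of Theorem \ref{Examples}}

\subsection{The plane}
Let $\alpha=1-1/p\in(1/2,1)$. Let $\Y$ be the von Koch snowflake domain built outward from an equilateral triangle, each segment being replaced by four copies scaled by $4^{-\alpha}$. All polygons of the construction lie in $\overline\Y$, so the natural parametrization is $\alpha$-H\"older for $d_\Y$. Every subarc of $\partial\Y$ has positive Hausdorff measure in dimension $q=1/\alpha=p/(p-1)$.

An axis of symmetry meets $\overline\Y$ in a segment. Cut $\Y$ along it, move the halves apart, and insert a rectangle. This gives a Jordan domain $\X$. Collapsing the rectangle is a Lipschitz monotone map $\overline\X\to\overline\Y$. By Theorem \ref{Fixed}, there is a $\W^{1,p}$-homeomorphism of $\X$ onto $\Y$.

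Now let $g\in\W^{1,p}(\X)$ be continuous on $\overline\X$, and let $\sigma\subset\partial\X$ be a side of the rectangle. Divide $\sigma$ into $N$ equal intervals $I$, and erect squares $Q_I\subset\X$ on them. Morrey's inequality gives $(\diam g(I))^p\ls N^{2-p}\E_{Q_I}[g]$. By H\"older's inequality,
\[
\sum_I(\diam g(I))^q\le N^{\frac{p-2}{p-1}}\Bigl(\sum_I(\diam g(I))^p\Bigr)^{\frac1{p-1}}\ls\Bigl(\sum_I\E_{Q_I}[g]\Bigr)^{\frac1{p-1}}\longrightarrow0 .
\]
Thus $g(\sigma)$ has zero $q$-dimensional measure and cannot be a subarc of $\partial\Y$. This proves (a).

\subsection{Higher dimensions}
We use chains of thin inward needles. The obstruction is related to the inward spires of Gehring and V\"ais\"al\"a \cite{GV}. Let $\sigma$ be the segment from $-e_1$ to $e_1$, let $\delta=\dist(\cdot,\sigma)$, and put $U=\{x_n>0,\ \delta<1\}$. For $k\ge2$ consider the zigzag with vertices
\[
v_j=\Bigl(\frac jk-1\Bigr)e_1+\frac1k\,e_2+\frac{1-(-1)^j}{2k}\,e_n,\qquad j=0,\dots,2k .
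\]
Put $R_k=1/(10k^2)$, and define $\tau_k$ by $\log(R_k/100\tau_k)=k^{2n}$. Translate every second edge by $3\tau_ke_2$. The closed $\tau_k$-neighborhoods of the resulting $2k$ segments are the \emph{needles} of generation $k$. All needles are pairwise disjoint, and they accumulate only on $\sigma$. Let $\X$ be $U$ with the needles removed.

Each needle is a dent in the floor $x_n=0$. It can be flattened by a bi-Lipschitz map that is the identity outside a small neighborhood of the needle. Take these neighborhoods disjoint, with diameters tending to zero. The maps combine into a homeomorphism $\Theta\colon\overline\X\to\overline U$. For $0<t<1$, the number
\[
L(t)=\operatorname*{ess\,sup}\{|D\Theta(x)|:\ \delta(\Theta(x))\ge t\}
\]
is finite. Let $m(t)=\int_0^tds/L(s)$ and $\Psi(x)=m(\delta(x))\,x/|x|$, with $\Psi(0)=0$. Then $\Psi$ is continuous on $\overline U$ and maps $U$ homeomorphically onto a half-ball. Since $m(t)\le t/L(t)$ and $\delta(x)\le|x|$, we have $|D\Psi|\ls1/L(\delta)$. So $\Psi\circ\Theta$ has bounded derivative. Composing with a bi-Lipschitz map onto $\mathbb B$ gives the required homeomorphism.

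Suppose that $g\in\W^{1,n}(\X)$ is a homeomorphism of $\overline\X$ onto $\overline{\mathbb B}$. For $100\tau_k<r<R_k$, the set $\X\cap\{|x-v_j|=r\}$ is a sphere or a hemisphere with at most two small, nearly round, well separated holes. Morrey's inequality holds on these sets with a uniform constant, by reflection into the holes. Integrating it against $dr/r$, we find for each $j$ one such set $\Sigma_j$ with
\[
\bigl(\diam g(\overline{\Sigma_j})\bigr)^n\ls\frac1{\log(R_k/100\tau_k)}\int_\X|Dg|^n\ls k^{-2n}.
\]

Consider a needle of generation $k$, running from a vertex $v_j$ on the floor to $v_{j\pm1}$. Its boundary meets $\overline{\Sigma_j}$ in an $(n-2)$-sphere. This sphere cuts off from $\partial\X$ a piece $Z$ containing the tip of the needle, and its image lies in a cap of $\partial\mathbb B$ of diameter $\ls k^{-2}$. The complement of the cap is connected, so it either misses $g(Z)$ or lies in $g(Z)$. For large $k$, uniform continuity of $g$ excludes the second possibility. Hence $\diam g(Z)\ls k^{-2}$.

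The set $\overline Z$ meets both $\overline{\Sigma_j}$ and $\overline{\Sigma_{j\pm1}}$. Adding along the zigzag gives
\[
\dist\bigl(g(\Sigma_0),g(\Sigma_{2k})\bigr)\ls1/k .
\]
Letting $k\to\infty$, we get $g(-e_1)=g(e_1)$, a contradiction. This proves (b). \qed

\end{document}
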